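\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Real}{\operatorname{Re}}

\title[The theorems of Thurston and Kerckhoff in infinite type]{On the theorems of Thurston and Kerckhoff for surfaces of infinite topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the hyperbolic surfaces of infinite type that cannot be deformed without lengthening some simple closed geodesic. They are exactly those whose Fuchsian group acts conservatively on the circle. On every other surface, an arbitrarily small quasiconformal deformation shortens all closed geodesics at once. For conservative surfaces we deduce Thurston's formula for the best Lipschitz constant, Kerckhoff's formula for the Teichm\"uller distance, and the density of Jenkins--Strebel differentials with one cylinder.
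\end{abstract}

\maketitle

\noindent AMS Mathematics Subject Classification: 32G15; 30F35; 30F60.
\medskip

\noindent Keywords: surfaces of infinite topological type, length spectrum, Thurston metric, Teichm\"uller metric, extremal length, conservative Fuchsian group, strip deformation.

\tableofcontents

\section{Introduction}

This paper is about how much of the geometry of a surface of infinite topological type is controlled by its simple closed curves. It takes up the comparison of Teichm\"uller spaces begun by Shiga \cite{Shiga} and developed by Liu and Papadopoulos \cite{LP} and by Alessandrini, Liu, Papadopoulos and Su \cite{ALPS}.

Throughout, $S$ is a connected oriented surface glued from infinitely many pairs of pants. It may have punctures and boundary circles. We write $\mathcal S$ for the set of homotopy classes of simple closed curves that bound neither a disc nor a once-punctured disc, and $l_H(\gamma)$ for the geodesic length of $\gamma$ in a hyperbolic structure $H$.

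We begin with the distances involved. For two hyperbolic structures on $S$, set
\[
K(H,H')=\log\sup_{\gamma\in\mathcal S}\frac{l_{H'}(\gamma)}{l_H(\gamma)}.
\]
This is \emph{Thurston's function}. The \emph{length spectrum distance} is its symmetrization $d_{ls}(H,H')=\frac12\max\{K(H,H'),K(H',H)\}$. The \emph{Teichm\"uller distance} $d_{qc}$ is half the logarithm of the least dilatation of a quasiconformal homeomorphism homotopic to the identity. The structures at finite distance from a basepoint $H_0$ form the spaces $\mathcal T_{ls}(H_0)$ and $\mathcal T_{qc}(H_0)$. By Wolpert's inequality $d_{ls}\le d_{qc}$, the first space contains the second.

For surfaces of finite area, two classical theorems express distances by means of simple closed curves. Thurston \cite{Thurston} proved that $K(H,H')>0$ whenever $H'\neq H$, that $e^{K(H,H')}$ is the best Lipschitz constant from $H$ to $H'$, and that $K$ is a geodesic asymmetric metric. Kerckhoff \cite{Ker80} proved that
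\begin{equation}\label{eq:Kerckhoff}
d_{qc}(R,R')=\frac12\log\sup_{\gamma\in\mathcal S}\frac{\Ext_{R'}(\gamma)}{\Ext_R(\gamma)}
\end{equation}
for any two conformal structures $R$ and $R'$, where $\Ext$ denotes extremal length.

Thurston's positivity theorem rests on the fact that $H$ and $H'$ have the same finite area. It fails for surfaces with geodesic boundary, on which all simple closed geodesics can be shortened together \cite{PT}. In infinite type the area is infinite, and the ends may or may not behave like a boundary. Formula \eqref{eq:Kerckhoff} was extended by \v Sari\'c \cite{Saric24} to \emph{parabolic} surfaces, that is, surfaces without a Green function. This leaves out examples as basic as the surface glued from congruent pairs of pants along a trivalent tree.

We show that the dividing line for Thurston's theorem is neither completeness nor parabolicity. It is the condition that appears in Sullivan's rigidity theorem \cite{Sullivan}. Call $H$ \emph{conservative} if its Fuchsian group has no wandering set of positive measure on the circle. Equivalently, the area $A(r)$ of a ball of radius $r$ in the quotient of $\HH$ by this group is $o(e^r)$. Our main result (Theorem \ref{th:main}) is the following dichotomy.

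\smallskip
\emph{If $H$ is conservative, then $K(H,H')>0$ for every $H'\ne H$. If it is not, then there are structures arbitrarily close to $H$ in $\mathcal T_{qc}(H)$ in which every closed geodesic is strictly shorter than in $H$.}
\smallskip

No assumption is made on the topology or on the lengths in a pants decomposition, and $H'$ need not be quasiconformally equivalent to $H$. The first half comes from an explicit estimate (Lemma \ref{lem:estimate}). If $K(H,H')\le0$, if $\gamma\in\mathcal S$ has $H$-length $l$, and if the balls are centred on $\gamma$, then
\begin{equation}\label{eq:estimate}
l_H(\gamma)-l_{H'}(\gamma)\le 2\cosh^2(l/4)\,\frac{A(r+l/2)}{e^r-1}\qquad\text{for all } r>0.
\end{equation}

In \S\ref{s:Thurston} we deduce that $K$ is a geodesic asymmetric metric on $\mathcal T_{ls}(H_0)$ exactly when all points of that space are conservative. In \S\ref{s:Kerckhoff} we give a necessary and sufficient condition on $R$ for \eqref{eq:Kerckhoff} to hold for every $R'$, and we show that conservative surfaces satisfy it (Theorem \ref{th:Kerckhoff}). On such surfaces, extremal lengths of simple closed curves thus recover $\mathcal T_{qc}$ with its metric, which hyperbolic lengths in general do not \cite{Shiga,ALPS}. We also extend to them the density of Jenkins--Strebel differentials with one cylinder (Theorem \ref{th:JS}), due to Masur \cite{Masur} for closed surfaces and to \v Sari\'c \cite{Saric24} for parabolic ones.

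In \S\ref{s:examples} we show that a surface is conservative if its injectivity radius at distance $r$ from a basepoint is eventually at most $c\log r$, with $c<1$. The constant $1$ is sharp, even among complete surfaces without boundary. In particular, the results apply to all surfaces without boundary that have an upper-bounded pants decomposition.

The proofs use three theorems on surfaces of finite type, due to Gu\'eritaud and Kassel \cite{GK}, to Danciger, Gu\'eritaud and Kassel \cite{DGK}, and to Ioffe and Kahn, Pilgrim and Thurston \cite{KPT}. We state them where they are needed. We do not settle the question, recorded in \cite{ALPS}, of whether $\mathcal T_{ls}(H_0)$ is always contractible; see Remarks \ref{rem:contractible}.

\section{Hyperbolic structures and the growth of area}\label{s:background}

Fix a pants decomposition $\mathcal P=\{C_i\}$ of $S$. As in \cite{ALPS,ALPSS}, a \emph{hyperbolic structure} $H$ is obtained by gluing hyperbolic pairs of pants with geodesic boundary, with cusps at the punctures. It is considered up to homotopy, and it is specified by its Fenchel--Nielsen coordinates. It need not be complete. The lengths of the curves in $\mathcal S$ determine $H$ \cite{LP}.

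The holonomy $j_H$ is an isomorphism from $\pi=\pi_1(S)$ onto a Fuchsian group $\Gamma$. The complete surface $\widehat H=\HH/\Gamma$ is obtained from $H$ by attaching funnels and half-planes. Conversely, a complete hyperbolic metric on the interior of $S$, with cusps exactly at the punctures, has the holonomy of a hyperbolic structure; see \cite{BS}. We measure $d_{qc}$ between the surfaces $\widehat H$. If $H$ is complete and $\partial S=\emptyset$, then $\widehat H=H$.

Choose an exhaustion of $S$ by connected finite unions $S_n$ of pairs of pants, such that $S_{n+1}$ is a neighbourhood of $S_n$. Put $\pi_n=\pi_1(S_n)\subset\pi$.

\begin{lemma}\label{lem:compact}
Let $G_n$ be a hyperbolic structure on $S_n$, in which punctures may be replaced by boundary geodesics. Assume that the length of each curve in $\mathcal S$ is bounded above, that the length of each component of $\partial S$ is bounded away from $0$, and that the length around each puncture tends to $0$. Then there is a hyperbolic structure $G$ on $S$ such that, along a subsequence, $l_{G_n}(\gamma)\to l_G(\gamma)$ for all $\gamma\in\mathcal S$.
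\end{lemma}

\begin{proof}
An interior curve $C_i$ is crossed by a simple closed curve $\beta_i$ that meets no other curve of $\mathcal P$. The upper bound on the length of $\beta_i$ keeps the length of $C_i$ away from $0$, by the collar lemma, and it then bounds the twist along $C_i$. So all Fenchel--Nielsen coordinates converge along a subsequence. Each length is a continuous function of finitely many of them.
\end{proof}

Let $o\in\HH$, let $D$ be the closed Dirichlet polygon of $\Gamma$ centred at $o$, and let $E\subset\partial\HH$ be its boundary at infinity. We write $|\cdot|$ for angular measure seen from $o$. Let $A(r)$ be the area of the ball of radius $r$ about the image of $o$ in $\widehat H$. It equals the area of $D\cap B(o,r)$. If $E_t$ is the set of rays from $o$ that stay in $D$ up to time $t$, then $A(r)=\int_0^r|E_t|\sinh t\,dt$. The sets $E_t$ decrease to $E$, so
\[
\lim_{r\to\infty}e^{-r}A(r)=\tfrac12|E|.
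\]

\begin{definition}
The structure $H$ is \emph{conservative} if $A(r)=o(e^r)$, or equivalently if $|E|=0$.
\end{definition}

This does not depend on $o$. Sullivan \cite{Sullivan} showed that it holds if and only if no subset of $\partial\HH$ of positive measure has pairwise disjoint $\Gamma$-translates. Funnels and half-planes have area growth of order $e^r$, so a conservative structure is complete and has no boundary. A parabolic surface is conservative, because a wandering set of positive measure yields nonconstant bounded harmonic functions on $\widehat H$.

\section{Strip deformations}\label{s:strips}

In this section, a \emph{convex cocompact structure} on a noncompact surface of finite type and negative Euler characteristic is a complete hyperbolic metric all of whose ends are funnels. We identify it with its holonomy. For a representation $\rho$ in $\mathrm{PSL}_2(\mathbb R)$, we denote by $l_\rho$ the translation length.

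A \emph{strip} of width $w$ is the set $[0,w]\times\mathbb R$, with coordinates $(u,s)$ and the hyperbolic metric
\[
ds^2+\cosh^2s\,du^2 .
\]
To \emph{insert a strip} along a properly embedded geodesic line, parametrized by arc length $s$, one cuts along the line and glues the two copies of the point $s$ to $(0,s)$ and $(w,s)$. The \emph{collapsing map}, equal to $(u,s)\mapsto s$ on the strip and to the identity elsewhere, is proper and $1$-Lipschitz. This construction is Thurston's \cite{Thurston}; see also \cite{PT}.

We use the following two results.

\begin{theorem}[Gu\'eritaud--Kassel {\cite[\S\S1, 4--6]{GK}}]\label{th:GK}
Let $j$ be a convex cocompact structure, and let $\rho$ be a representation of the same group with non-elementary image. Among $(j,\rho)$-equivariant maps $\HH\to\HH$ there is one with least Lipschitz constant $C(j,\rho)$. This constant depends continuously on $\rho$. If $C(j,\rho)\ge1$, it equals the supremum of $l_\rho/l_j$ over all simple closed geodesics of $j$, peripheral ones included.
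\end{theorem}

\begin{theorem}[Danciger--Gu\'eritaud--Kassel {\cite[Theorem 1.8]{DGK}}]\label{th:DGK}
Let $j$ and $\rho$ be convex cocompact structures on the same surface, with $\sup l_\rho/l_j<1$, the supremum being over all closed geodesics. Then $j$ is obtained from $\rho$ by inserting strips along finitely many disjoint properly embedded geodesic lines.
\end{theorem}

The first lemma brings a pair of structures on $S$ within reach of these theorems.

\begin{lemma}\label{lem:approx}
Suppose that $K(H,H')\le T$, where $0\le T<\infty$. There are convex cocompact structures $j_n,\rho_n$ on the interior of $S_n$ such that $C(j_n,\rho_n)<e^T$, and such that $j_n(g)\to j_H(g)$ and $\rho_n(g)\to j_{H'}(g)$ for every $g\in\pi$.
\end{lemma}

\begin{proof}
Cut $\HH/j_H(\pi_n)$ into simply connected pieces along finitely many disjoint properly embedded geodesic lines, and insert a strip of width $w$ along each of them. The new surface is complete. It has no cusp, since each end contains half a strip, which has infinite area. Its holonomy $j_n$ tends to $j_H|_{\pi_n}$ as $w\to0$.

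The convex core of $j_n$ is compact, and the pieces and the strips are convex and simply connected. Hence there is $L$ such that every geodesic segment of length $L$ in the core crosses a side of a strip transversally. The collapsing map strictly shortens such a segment. By compactness, its lift to the universal cover brings the endpoints closer by at least some $\delta>0$. Applying this along axes gives $l_H\le\theta\, l_{j_n}$ on $\pi_n$, where $\theta=1-\delta/L<1$.

It follows that $l_{H'}\le\theta e^Tl_{j_n}$ for all simple closed curves of $S_n$. This includes those around punctures, for which $l_{H'}=0$. By Theorem \ref{th:GK}, the constant $C(j_n,j_{H'}|_{\pi_n})$ is either less than $1$ or at most $\theta e^T$. In both cases it is less than $e^T$. By continuity this remains true if we slightly open the cusps of $j_{H'}|_{\pi_n}$, which gives $\rho_n$. Finally, we take both perturbations so small that those of the first $n$ elements of $\pi$ which lie in $\pi_n$ are moved by less than $1/n$.
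\end{proof}

The next lemma is the source of the exponent in our theorem. Strips may be very thin and very numerous, but each of them widens exponentially and they cannot overlap.

\begin{lemma}\label{lem:area}
Let $X$ be obtained from a convex cocompact structure $Y$ by inserting strips along finitely many disjoint lines. Let $\gamma$ be a simple closed geodesic of $X$, of length $l$, and let $l'$ be its geodesic length in $Y$. Then the $r$-neighbourhood of $\gamma$ in $X$ has area at least
\[
\frac{(l-l')(e^r-1)}{2\cosh^2(l/4)}.
\]
\end{lemma}

\begin{proof}
The strips are foliated by the geodesic rays $\{u=\text{const},\ \pm s\ge0\}$. Let $U$ be the set of these rays that meet $\gamma$, with the measure $du$. A ray of $U$ is proper, so it meets $\gamma$ at finitely many points. Let $s_1<\dots<s_k$ be the values of $|s|$ at these points, and put $\sigma=s_k$.

The collapsing map sends $\gamma$ to a curve of length at least $l'$, and it reduces the length element by at most $\cosh s\,|du|$. Therefore
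\[
l-l'\le\int_U\sum_i\cosh s_i\,du .
\]
By the collar lemma \cite{Buser}, $\gamma$ has an embedded collar of half-width $b$, where $e^{-b}=\tanh(l/4)$. A geodesic must leave this collar between two crossings of $\gamma$, so $s_{i+1}-s_i\ge2b$. Hence
\[
\sum_i\cosh s_i\le\frac{e^\sigma}{1-e^{-2b}}=\cosh^2(l/4)\,e^\sigma .
\]
On the other hand, the parts $\sigma<|s|<\sigma+r$ of the rays of $U$ are disjoint and lie in the $r$-neighbourhood of $\gamma$. Their union has area
\[
\int_U\int_\sigma^{\sigma+r}\cosh s\,ds\,du\ge\frac{e^r-1}{2}\int_Ue^\sigma\,du .
\]
The three inequalities give the result.
\end{proof}

\section{Shortening all closed geodesics}\label{s:main}

\begin{lemma}\label{lem:estimate}
Suppose that $K(H,H')\le0$. Let $\gamma\in\mathcal S$, let $l=l_H(\gamma)$, and take $o$ on the axis of $j_H(\gamma)$. Then inequality \eqref{eq:estimate} holds.
\end{lemma}

\begin{proof}
Take $j_n,\rho_n$ from Lemma \ref{lem:approx}, with $T=0$. Then $\sup l_{\rho_n}/l_{j_n}<1$, so by Theorem \ref{th:DGK} we may apply Lemma \ref{lem:area} to them. Let $D_n$ be the Dirichlet polygon of $j_n(\pi_n)$ at $o$, and fix $R>r+l/2$. For large $n$, the $r$-neighbourhood of $\gamma$ in $\HH/j_n(\pi_n)$ lies in the ball of radius $R$ about the image of $o$. Thus
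\[
\operatorname{area}(D_n\cap B(o,R))\ge
\frac{(l_{j_n}(\gamma)-l_{\rho_n}(\gamma))(e^r-1)}{2\cosh^2(l_{j_n}(\gamma)/4)}.
\]
If $x\notin D$, then $d(x,j_H(g)o)<d(x,o)$ for some $g\in\pi$, so $x\notin D_n$ for large $n$. By Fatou's lemma, the upper limit of the left-hand side is at most $A(R)$. We let $n\to\infty$ and then $R\to r+l/2$.
\end{proof}

For the converse we cannot remove strips, since a complete surface without boundary need not contain any. We use Cantor sets of geodesics instead.

\begin{definition}
A \emph{fan} is the union $F\subset\HH$ of the geodesics joining a point $\eta\in\partial\HH$, its \emph{apex}, to the points of a compact set $B\subset\partial\HH\setminus\{\eta\}$ of positive measure. These geodesics are its \emph{leaves}. The fan is \emph{embedded} for $\Gamma$ if $gF\cap F=\emptyset$ and $g\eta\notin B\cup\{\eta\}$ for all $g\in\Gamma\setminus\{1\}$.
\end{definition}

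A structure with an embedded fan is not conservative. Indeed, in the upper half-plane with $\eta=\infty$, the set $B\times[e^{-r},1]$ has area proportional to $e^r-1$, it injects into $\widehat H$, and it lies within distance $r+O(1)$ of $o$.

\begin{lemma}\label{lem:fan}
If $H$ is not conservative, every closed geodesic of $H$ has a lift that crosses all the leaves of some embedded fan.
\end{lemma}

\begin{proof}
Let $E^*$ be the support of the restriction of angular measure to $E$, with two countable sets removed: the endpoints of sides of $D$, and the fixed points of nontrivial elements of $\Gamma$. It has full measure in $E$, and $|E|>0$.

Let $\alpha$ be a lift of the closed geodesic. Its endpoints divide the circle into two open arcs. We choose $\xi\in E^*$ whose orbit meets both. If both arcs meet the limit set, any $\xi$ will do. Otherwise one arc is an interval of discontinuity. The Busemann function of a point of this interval attains a minimum on $\Gamma o$, so the interval is covered by translates of $E$. We then take $\xi\in E^*$ equivalent to a point of the interval; its orbit accumulates on the limit set, so it also meets the other arc. Choose also $\eta\in E^*\setminus\Gamma\xi$.

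Let $g$ be a side pairing of $D$. Take an interior point $p$ of the side $D\cap gD$, and put $p'=g^{-1}p$. The four points $p,p',\xi,\eta$ are distinct points of the boundary of the convex set $D\cup E$. Hence either the rays $[p,\xi)$ and $[p',\eta)$ are disjoint, or the rays $[p,\eta)$ and $[p',\xi)$ are. Put $e_g=\{\xi,g\eta\}$ in the first case, and $e_g=\{\eta,g\xi\}$ otherwise. Put also $e_1=\{\xi,\eta\}$.

The translates of these pairs are the edges of a graph with vertex set $\Gamma\xi\cup\Gamma\eta$. The graph is connected, because the side pairings generate $\Gamma$. It has vertices on both sides of $\alpha$ and none at its endpoints. So some translate $\alpha'$ of $\alpha$ separates the two points of some $e_g$, possibly with $g=1$. After exchanging $\xi$ and $\eta$ if necessary, $e_g=\{\xi,g\eta\}$.

Let $B\subset E^*\setminus\Gamma\eta$ be a compact set of positive measure in a small neighbourhood of $\xi$, and let $F$ be the fan over $B$ with apex $g\eta$. All its leaves cross $\alpha'$, and the condition on the apex holds. To see that $F$ is disjoint from its translates, consider
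\[
W=[p,g\eta)\cup\bigcup_{\zeta\in B}[p,\zeta),
\]
where $p=o$ if $g=1$. The set $W$ injects into $\widehat H$. For $g=1$ it lies in the interior of $D$. For $g\ne1$, the open rays $(p,\zeta)$ and $g^{-1}(p,g\eta)=(p',\eta)$ are pairwise disjoint and lie in the interior of $D$, while $p\in\partial D$.

Let $h\in\Gamma\setminus\{1\}$. If a leaf of $F$ crossed a leaf of $hF$, their endpoints would be linked, and the paths in $W$ and $hW$ with the same endpoints would meet. This is impossible. Two such leaves cannot coincide either, by the condition on the apex. So $F$ is embedded.
\end{proof}

\begin{lemma}\label{lem:thin}
Suppose that $H$ is not conservative. Let $\gamma$ be a closed geodesic, and let $0<\lambda<1$. There are a non-conservative structure $H'$ and a $(j_H,j_{H'})$-equivariant homeomorphism $f$ of $\HH$ such that $l_{H'}(\gamma)<l_H(\gamma)$ and
\begin{equation}\label{eq:bilip}
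\lambda\,d(z,z')\le d(f(z),f(z'))\le d(z,z')\qquad\text{for all } z,z'\in\HH .
\end{equation}
\end{lemma}

\begin{proof}
For a fan $F$, written as $B\times(0,\infty)$ in the upper half-plane, let $a$ be the function equal to $\lambda$ on $B$ and to $1$ elsewhere, and put
\[
t_F(x,y)=\Big(\int_0^xa,\ y\Big).
\]
This map pulls back the hyperbolic metric to $(a^2dx^2+dy^2)/y^2$. It sends $F$ to a fan, and it is an isometry on each component of $\HH\setminus F$.

Let $F_1$ be given by Lemma \ref{lem:fan}, and let $F_1,F_2,\dots$ be its translates. For $i\neq k$, the leaves of $F_i$ avoid $F_k$ and share an endpoint that is not in the closure of $F_k$. So $F_i$ lies in a single component of $\HH\setminus F_k$. We can therefore define $f_0=\mathrm{id}$ and
\[
f_k=t_{f_{k-1}(F_k)}\circ f_{k-1}.
\]
Indeed, by induction, $f_k$ agrees near $F_i$ with an isometry if $i>k$, and with $t_{F_i}$ followed by an isometry if $i\le k$. The derivative of $f_k$ is thus an isometry off $F_1\cup\dots\cup F_k$. Almost everywhere on this union, it preserves length along the leaves and multiplies it by $\lambda$ in the orthogonal direction. Hence $f_k$ satisfies \eqref{eq:bilip}.

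After composing with isometries, a subsequence of the $f_k$ converges to a homeomorphism $f$ satisfying \eqref{eq:bilip}. The Beltrami coefficients of the $f_k$ converge almost everywhere to a $\Gamma$-invariant coefficient, which is therefore that of $f$. So $f\Gamma f^{-1}$ is a Fuchsian group, and it defines a structure $H'$. This structure is not conservative, because $f(F_1)$ is an embedded fan for it.

Finally, $f$ is $t_{F_1}$ followed by a $1$-Lipschitz map. On the lift of $\gamma$ that crosses $F_1$, take a segment of length $m\,l_H(\gamma)$, with $m$ an integer, crossing all the leaves. Since $B$ has positive measure, $t_{F_1}$ strictly shortens this segment. Hence $m\,l_{H'}(\gamma)<m\,l_H(\gamma)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $H$ be a hyperbolic structure on $S$.
\begin{enumerate}[\rm(1)]
\item If $H$ is conservative and $l_{H'}(\gamma)\le l_H(\gamma)$ for all $\gamma\in\mathcal S$, then $H'=H$.
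\item If $H$ is not conservative, then for every $\epsilon>0$ there is a structure $H'$ with $d_{qc}(H,H')<\epsilon$ such that $l_{H'}(\gamma)<l_H(\gamma)$ for every closed geodesic $\gamma$, simple or not.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $r\to\infty$ in Lemma \ref{lem:estimate}. We get $l_{H'}=l_H$ on $\mathcal S$.

For (2), enumerate the closed geodesics as $\gamma_1,\gamma_2,\dots$, and choose $\lambda_i\in(0,1)$ with $\lambda=\prod\lambda_i>e^{-2\epsilon}$. Apply Lemma \ref{lem:thin} successively with $(\gamma_1,\lambda_1),(\gamma_2,\lambda_2),\dots$. No step increases a length, and the $i$-th step shortens $\gamma_i$. The compositions satisfy \eqref{eq:bilip}, so after normalization a subsequence converges to a map satisfying \eqref{eq:bilip}. This map is $\lambda^{-1}$-quasiconformal and conjugates $\Gamma$ to a Fuchsian group, which defines $H'$.
\end{proof}

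\begin{corollary}\label{cor:minimal}
If $\partial S=\emptyset$, then for every structure $H$ there is a conservative, hence complete, structure $H'$ with $l_{H'}\le l_H$ on $\mathcal S$.
\end{corollary}

\begin{proof}
Enumerate $\mathcal S$ as $\gamma_1,\gamma_2,\dots$. By Lemma \ref{lem:compact}, the sum $\sum2^{-i}l_{H'}(\gamma_i)/l_H(\gamma_i)$ attains a minimum among the structures with $l_{H'}\le l_H$. A minimizer is conservative by Theorem \ref{th:main}(2).
\end{proof}

\begin{remark}
Deforming a group along a wandering set of positive measure is a classical idea; compare Sullivan \cite{Sullivan}, and the deformations with absolutely continuous boundary values of Astala and Zinsmeister \cite{AZ}. The role of the fans is to make the deformation decrease distances and reach any prescribed curve.
\end{remark}

\section{Thurston's metric on the length spectrum Teichm\"uller space}\label{s:Thurston}

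The function $K$ satisfies the triangle inequality. We use the same letter for convex cocompact structures, the supremum being over all simple closed geodesics. The next lemma adapts an argument of Thurston \cite[\S8]{Thurston}.

\begin{lemma}\label{lem:midpoint}
Let $X,Y$ be convex cocompact structures on a surface, with $T=K(X,Y)>0$, and let $0<\epsilon<1$. There is a convex cocompact structure $Z$ with $K(X,Z)\le T/2$ and $K(Z,Y)\le(1+\epsilon)T/2$.
\end{lemma}

\begin{proof}
Consider the pairs $(t,Z)$ such that $0\le t\le T/2$, $K(X,Z)\le t$ and $K(Z,Y)\le T-(1-\epsilon)t$. They form a nonempty compact set, since each simple length is bounded above and away from $0$. Take a pair with $t$ maximal, and suppose that $t<T/2$.

Then $K(Z,Y)\ge T-t>0$. By Theorem \ref{th:GK} there is an equivariant map with Lipschitz constant $C=e^{K(Z,Y)}>1$. The number $C$ is the maximum of $l_Y/l_Z$ on the compact space of projective measured laminations of the convex core of $Z$, boundary leaves being allowed. The map sends each leaf of a maximizing lamination to a geodesic, multiplying arc length by $C$. Two such leaves cannot cross. Indeed, none of the four angles at the crossing could increase, so all would be preserved, and in negative curvature the distance between a point on one leaf and a point on the other would be multiplied by more than $C$.

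So all maximizing laminations, together with the boundary of the core, lie in one maximal geodesic lamination of the double of the core. Let $Z_s$, $s\ge0$, be the restriction to the core of Thurston's stretch path along this lamination. Then $K(Z,Z_s)\le s$, and the length of each maximizing lamination is multiplied by $e^s$. The path is smooth \cite{Bonahon}, and lengths and their first derivatives are jointly continuous in the structure and the lamination \cite{Ker85}. The right derivative of the maximum $K(Z_s,Y)$ at $s=0$ is therefore $-1$. For small $s>0$, the pair $(t+s,Z_s)$ contradicts the maximality of $t$.
\end{proof}

\begin{theorem}\label{th:Thurston}
Let $H,H'$ be hyperbolic structures on $S$ with $0<T=K(H,H')<\infty$.
\begin{enumerate}[\rm(1)]
\item The least Lipschitz constant of a map $\widehat H\to\widehat{H'}$ in the homotopy class of the identity is $e^T$.
\item There are structures $G_t$, $0\le t\le T$, with $G_0=H$, $G_T=H'$ and $K(G_s,G_t)=t-s$ for $s<t$. If $H$ and $H'$ lie in $\mathcal T_{ls}(H_0)$, so do all the $G_t$.
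\end{enumerate}
Consequently, $K$ is a geodesic asymmetric metric on $\mathcal T_{ls}(H_0)$ if and only if every point of this space is conservative.
\end{theorem}

\begin{proof}
Take $j_n,\rho_n$ from Lemma \ref{lem:approx}, and equivariant $e^T$-Lipschitz maps $f_n$. For each $g\in\pi$, the isometries $\rho_n(g)$ move $f_n(o)$ by a bounded distance. The points $f_n(o)$ stay bounded, since an accumulation point on the circle would be fixed by all of $j_{H'}(\pi)$. A subsequence of the $f_n$ thus converges to an equivariant $e^T$-Lipschitz map. No smaller constant is possible, which proves (1).

We have $K(j_n,\rho_n)\le T$, and this quantity tends to $T$ because each length converges. Apply Lemma \ref{lem:midpoint} with $\epsilon=1/n$, and then Lemma \ref{lem:compact}. We get a structure $G_{T/2}$ with $K(H,G_{T/2})\le T/2$ and $K(G_{T/2},H')\le T/2$. Both are equalities, by the triangle inequality.

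Repeating the construction defines $G_t$ when $t/T$ is dyadic. For any other $t$, take a limit along dyadic values tending to $t$, again by Lemma \ref{lem:compact}. The inequalities $l_{G_t}\le e^{t-s}l_{G_s}$ for $s<t$ pass to these limits, and the triangle inequality gives $K(G_s,G_t)=t-s$. In particular
\[
e^{t-T}\,l_{H'}\le l_{G_t}\le e^t\,l_H ,
\]
which completes the proof of (2). The last assertion follows from (2) and Theorem \ref{th:main}.
\end{proof}

\begin{remarks}\label{rem:contractible}
1) Parabolicity is a quasiconformal invariant. By Theorem \ref{th:main}, $K$ is therefore an asymmetric metric on $\mathcal T_{qc}(H_0)$ for every parabolic $H_0$.

2) By (2), any two points of any space $\mathcal T_{ls}(H_0)$ are joined, in at least one direction, by a $K$-geodesic that is bounded for $d_{ls}$. We do not claim that it is continuous for $d_{ls}$, so this does not prove that the space is connected. \v Sari\'c \cite{Saric15} proved that it is contractible when $H_0$ has an upper-bounded pants decomposition.
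\end{remarks}

\section{Kerckhoff's formula and the quasiconformal Teichm\"uller space}\label{s:Kerckhoff}

In this section $\partial S=\emptyset$, and $R,R'$ denote complex structures on $S$ for which the punctures are conformal punctures. We call $R$ conservative if its Fuchsian group is.

The extremal length of a weighted simple multicurve $\sum a_i\gamma_i$ is the infimum of $\sum a_i^2/\operatorname{mod}(A_i)$ over disjoint annuli $A_i$ with core curves homotopic to the $\gamma_i$. It does not increase when the surface is enlarged, or when it is replaced by a cover to which the annuli lift. On a surface of finite type it extends continuously to measured laminations, by \cite{Ker80} and doubling.

The following theorem is stated in this form by Kahn, Pilgrim and Thurston, who attribute its main part to Ioffe.

\begin{theorem}[{\cite[\S1]{KPT}}]\label{th:KPT}
Let $X$ and $Y$ be connected Riemann surfaces of finite topological type and negative Euler characteristic. Let $\iota:X\to Y$ be an orientation-preserving embedding that is injective on fundamental groups and sends punctures to punctures. Suppose that $Q\ge1$ and that $\Ext_Y(\iota(c))\le Q\Ext_X(c)$ for every weighted simple multicurve $c$. Then $\iota$ is homotopic to a $Q$-quasiconformal embedding.
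\end{theorem}

\begin{lemma}\label{lem:embedding}
Suppose that $Q\ge1$ and that $\Ext_{R'}\le Q\Ext_R$ on $\mathcal S$. Then there is a $Q$-quasiconformal embedding $R\to R'$ homotopic to the identity.
\end{lemma}

\begin{proof}
Let $X_n$ be the interior of $S_n$ with the structure $R$. Let $Y_n$ be the \emph{cover} of $R'$ associated with $\pi_n$. For a curve $\gamma\in\mathcal S$ in $S_{n+1}$ we have
\[
\Ext_{Y_{n+1}}(\gamma)\le\Ext_{R'}(\gamma)\le Q\Ext_R(\gamma)\le Q\Ext_{X_{n+1}}(\gamma).
\]
Let $c$ be a weighted simple multicurve in $S_n$; components around punctures contribute nothing and may be discarded. No component of $c$ is peripheral in $S_{n+1}$, so $c$ is a limit of weighted simple closed curves of $S_{n+1}$. By continuity,
\[
\Ext_{Y_{n+1}}(c)\le Q\Ext_{X_{n+1}}(c)\le Q\Ext_{X_n}(c).
\]
Theorem \ref{th:KPT} gives $Q$-quasiconformal embeddings $X_n\to Y_{n+1}$.

Their lifts are injective $\pi_n$-equivariant maps into the unit disc, defined on domains that exhaust the universal cover of $R$. A subsequence converges locally uniformly, either to a constant or to an injective $Q$-quasiconformal map. The limit is $\pi$-equivariant. It is not constant, since the group of $R'$ fixes no point of the closed disc. So it descends to the required embedding.
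\end{proof}

\begin{theorem}\label{th:Kerckhoff}
The following conditions on $R$ are equivalent.
\begin{enumerate}[\rm(a)]
\item Formula \eqref{eq:Kerckhoff} holds for every $R'$, infinite values included.
\item Every conformal embedding of $R$ into a structure $R'$ that is homotopic to the identity is surjective.
\end{enumerate}
They hold whenever $R$ is quasiconformally equivalent to a conservative surface.
\end{theorem}

\begin{proof}
A quasiconformal embedding $R\to R'$ becomes conformal after a quasiconformal change of $R'$, by the measurable Riemann mapping theorem. So (b) is equivalent to the same statement for quasiconformal embeddings. In particular, (b) is a quasiconformal invariant.

Assume (b), and let $Q$ be the supremum in \eqref{eq:Kerckhoff}. We always have $Q\le e^{2d_{qc}(R,R')}$, so we may suppose $Q$ finite. Lemma \ref{lem:embedding} then gives a homeomorphism with dilatation at most $\max\{1,Q\}$. If $Q\le1$ it is conformal, and so $Q=1$. This proves (a).

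Now let $f:R\to R'$ be a conformal embedding homotopic to the identity. By the Schwarz--Pick lemma, either $f$ is a surjective isometry of the Poincar\'e metrics, or every closed geodesic is strictly shorter in $R'$ than in $R$. Under (a), we have $d_{qc}(R,R')=0$ because $\Ext_{R'}\le\Ext_R$, so the second case is excluded. It is also excluded when $R$ is conservative, by Theorem \ref{th:main}. In both situations (b) holds.
\end{proof}

Let $\mathcal Q(R)$ be the Banach space of integrable holomorphic quadratic differentials on $R$. For each $\gamma\in\mathcal S$ there is a \emph{Jenkins--Strebel differential} $\psi_\gamma\in\mathcal Q(R)$ of norm $1$. Its closed horizontal trajectories are homotopic to $\gamma$ and fill an annulus of full measure, of modulus $1/\Ext_R(\gamma)$ \cite[\S21]{Strebel}.

\begin{theorem}\label{th:JS}
If $R$ is quasiconformally equivalent to a conservative surface, the differentials $\psi_\gamma$, $\gamma\in\mathcal S$, are dense in the unit sphere of $\mathcal Q(R)$.
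\end{theorem}

\begin{proof}
Let $\mu$ be a Beltrami differential with $\|\mu\|_\infty\le1$. For small $t>0$, let $R_t$ be the structure with coefficient $t\mu$. Estimating the Dirichlet integral, in $R_t$, of the height function of the annulus of $\psi_\gamma$ gives
\[
\frac{\Ext_{R_t}(\gamma)}{\Ext_R(\gamma)}
\le\int_R\frac{\big|1+t\mu\psi_\gamma/|\psi_\gamma|\big|^2}{1-t^2|\mu|^2}\,|\psi_\gamma|
=1+2t\Real\int_R\mu\psi_\gamma+O(t^2),
\]
uniformly in $\gamma$. The limit set of the group of $R$ is the whole circle, so the infinitesimal form of the Teichm\"uller metric \cite{GL} reads
\[
d_{qc}(R,R_t)=t\sup_{\|\varphi\|=1}\Real\int_R\mu\varphi+o(t),
\]
where $\varphi$ ranges over $\mathcal Q(R)$. Comparing the two by means of \eqref{eq:Kerckhoff}, we find that this supremum is unchanged if $\varphi$ ranges only over the $\psi_\gamma$. By the Hahn--Banach theorem, the closed convex hull of the $\psi_\gamma$ is the unit ball of $\mathcal Q(R)$.

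This ball is compact for locally uniform convergence. Each $\varphi$ of norm $1$ is an extreme point of it, since equality in the triangle inequality forces two holomorphic differentials to be proportional. By Milman's converse to the Krein--Milman theorem, $\varphi$ is a locally uniform limit of differentials $\psi_{\gamma_n}$. All norms are equal to $1$, so the convergence also holds in $L^1$.
\end{proof}

\begin{question}
Does the density of the $\psi_\gamma$ imply condition (b) of Theorem \ref{th:Kerckhoff}?
\end{question}

\section{Criteria and examples}\label{s:examples}

We write $\inj(x)$ for the injectivity radius of $\widehat H$ at $x$, and $|x|$ for the distance from $x$ to the image of $o$.

\begin{proposition}\label{prop:inj}
If $\displaystyle\limsup_{|x|\to\infty}\frac{\inj(x)}{\log|x|}<1$, then $H$ is conservative.
\end{proposition}

\begin{proof}
Suppose that $|E|>0$, and choose $p>1$ such that $p\inj(x)\le\log|x|$ for large $|x|$. We work in the unit disc, with $o=0$. Let $I$ run over the components of $\partial\HH\setminus E$, and let $d_I(\xi)$ be the distance from $\xi$ to $I$. As in the classical estimate of Marcinkiewicz,
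\[
\sum_I\int_E\min\{1,(|I|/d_I(\xi))^p\}\,d\xi\le C\sum_I|I|<\infty .
\]
Hence there is $\xi\in E$ with $\sum_I(|I|/d_I(\xi))^p<\infty$.

Let $x_t=(1-y)\xi$ be the point at distance $t$ from $o$ on the ray to $\xi$. It lies in $D$, so $|x_t|=t$, and $y$ is comparable to $e^{-t}$. Some side of $D$ is at distance at most $\inj(x_t)$ from $x_t$. The open arc of the circle behind this side lies in some $I$, so the harmonic measure of $I$ at $x_t$ is at least a constant times $e^{-\inj(x_t)}$. By the Poisson formula it is at most $Cy|I|/(y^2+d_I(\xi)^2)$. Therefore
\[
\int_1^\infty e^{-p\inj(x_t)}dt
\le C\sum_I\int_0^1\Big(\frac{y|I|}{y^2+d_I(\xi)^2}\Big)^p\frac{dy}{y}
\le C'\sum_I\Big(\frac{|I|}{d_I(\xi)}\Big)^p<\infty .
\]
But the first integrand is at least $1/t$ for large $t$, a contradiction.
\end{proof}

For $C\in\mathcal P$, let $n(C)$ be the least number of pairs of pants in a chain that joins a fix pair of pants to $C$.

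\begin{corollary}\label{cor:pants}
Suppose that $\partial S=\emptyset$ and that $l_{H_0}(C)=o(\log n(C))$ as $n(C)\to\infty$. Then every point of $\mathcal T_{ls}(H_0)$ is conservative. Thus $K$ is a geodesic asymmetric metric on $\mathcal T_{ls}(H_0)$, and Kerckhoff's formula holds at each of its points.
\end{corollary}

\begin{proof}
Every $H\in\mathcal T_{ls}(H_0)$ satisfies the same hypothesis. The collar of a curve $C$ has width at least a constant times $e^{-l_H(C)/2}$, hence at least a constant times $n(C)^{-1/2}$. The collars are disjoint. So a pair of pants at combinatorial distance $n$ is at distance at least a constant times $\sqrt n$ from the basepoint, for large $n$. In particular $H$ is complete.

A pair of pants has area $2\pi$, so it contains no embedded disc of radius $2$. If its boundary lengths are at most $L$, the injectivity radius at its points is therefore at most $L/2+2$. It follows that $\inj(x)=o(\log|x|)$, and Proposition \ref{prop:inj} applies.
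\end{proof}

\begin{example}
Glue congruent compact pairs of pants along a trivalent tree, with arbitrary twists. The surface is quasi-isometric to the tree and has bounded geometry, so it is not parabolic. Every subsurface has boundary length at least proportional to its area. Nevertheless Corollary \ref{cor:pants} applies, and so does Theorem \ref{th:JS}.
\end{example}

Shiga \cite{Shiga} proved that $d_{ls}$ and $d_{qc}$ define the same topology when the lengths $l_{H_0}(C_i)$ are bounded above and away from $0$. In the absence of boundary, upper bounds on the ratios of lengths are enough.

\begin{corollary}
Suppose that $\partial S=\emptyset$ and that $H_0$ satisfies Shiga's condition. If $K(H_0,H_n)\to0$, then $d_{qc}(H_0,H_n)\to0$.
\end{corollary}

\begin{proof}
Choose the origins of the twist angles so that those of $H_0$ lie in $[0,2\pi)$. By \cite{ALPSS}, it suffices to show that the Fenchel--Nielsen coordinates of $H_n$ converge uniformly to those of $H_0$. Suppose instead that, along a subsequence, they differ by at least $\epsilon$ at a curve $C_{i_n}$.

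There are finitely many types of combinatorial ball of a given radius in a pants decomposition. After a further extraction, the balls about $C_{i_n}$ stabilize and the coordinates of $H_0$ on them converge. This defines a structure $G$, satisfying Shiga's condition, on a surface of infinite type without boundary. By Lemma \ref{lem:compact} we may assume that the coordinates of $H_n$ on the same balls converge to those of a structure $G'$. Then $G'\ne G$ and $K(G,G')\le0$. This contradicts Corollary \ref{cor:pants} and Theorem \ref{th:main}.
\end{proof}

The last example shows that completeness is not enough for Thurston's theorem, and that the constant in Proposition \ref{prop:inj} cannot be increased.

\begin{example}
Divide the circle into three equal closed arcs, the arcs of generation $0$. From each arc of generation $n$ remove the open middle arc of relative length
\[
\theta_n=\frac1{(n+3)\log^2(n+3)},
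\]
leaving two arcs of generation $n+1$. Since $\sum\theta_n<\infty$, the remaining Cantor set $B$ has positive measure, and the arcs of generation $n$ have length comparable to $2^{-n}$. Let $P$ be the convex hull of $B$ and of the midpoints of the removed arcs. Its sides form a locally finite family, so its double is a complete hyperbolic surface $H$.

The midpoints give cusps of $H$, and they accumulate on all of $B$. Thus $P$ and its mirror image lie in the convex core. So $H$ has no funnel or half-plane, and it is a complete hyperbolic structure on a surface of infinite type without boundary. The interior of $P$ embeds in $H$ and contains the rays from $0$ to $B$. Hence $H$ is not conservative. By Theorem \ref{th:main}, an arbitrarily small quasiconformal deformation shortens all its closed geodesics.

It remains to estimate the injectivity radius. For a removed arc $I$, let $z_I$ be the point at distance $\log(2\pi/|I|)$ from $0$ on the ray to the midpoint of $I$. At $z_I$, and beyond it on this ray, the loop around the cusp has bounded length. Before $z_I$, the ray stays within bounded distance of the ray to an endpoint of $I$.

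Now let $x$ be at distance $t$ from $0$ on the ray to a point $\xi\in B$, and let $n=\lfloor t/\log2\rfloor$. If $I$ is the arc removed from an arc of generation $n$ containing $\xi$, then $d(x,z_I)\le\log(1/\theta_n)+O(1)$. Every point of $P$ is within bounded distance of one of the rays considered, and $\inj$ is $1$-Lipschitz. We conclude that, for large $|x|$,
\[
\inj(x)\le\log|x|+2\log\log|x|+O(1).
\]
\end{example}

\end{document}
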